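\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathsf W}
\DeclareMathOperator{\osc}{osc}

\title[SSEP with arbitrary non-reversible boundary dynamics]{Hydrodynamics for SSEP with arbitrary non-reversible boundary dynamics: all the regimes $\theta\ge0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the symmetric simple exclusion process with reservoirs that act on windows of fixed size, with configuration-dependent rates multiplied by $N^{-\theta}$. We derive the hydrodynamic limit in each regime $\theta\ge0$, with no monotonicity or smallness condition on the rates. For $\theta=0$, every irreducible boundary dynamics produces a Dirichlet condition which does not depend on the initial state. This follows from the uniqueness of the stationary measure of the process on the half-line. For $0<\theta<1$, the Dirichlet value is the attracting zero of an explicit polynomial which is selected by the initial density at distance $N^\theta$ from the boundary. When there are several such zeros, the initial macroscopic profile does not determine the limit. We also obtain hydrostatic limits for $\theta<1$.
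\end{abstract}

\maketitle

\section{Introduction}

A basic problem in non-equilibrium statistical mechanics is to decide which features of a reservoir can be seen at the macroscopic scale. For the symmetric simple exclusion process (SSEP) with one-site reservoirs of strength $N^{-\theta}$, the answer was given in \cite{BMNS}: the density solves the heat equation, with Dirichlet, Robin or Neumann conditions according as $\theta<1$, $\theta=1$ or $\theta>1$. The problem is harder when the reservoirs act on several sites with rates that depend on the configuration. In general no product measure is then invariant, and the equations for the correlation functions are not closed.

Following the work of De Masi, Presutti, Tsagkarogiannis and Vares on current reservoirs \cite{DPTV,DPTV2}, Erignoux, Gon\c calves and Nahum \cite{EGN1} studied reservoirs which fill the first empty site, or empty the first occupied site, of a window of size $K$. They proved the hydrodynamic limit for $\theta\ge1$, assuming for $\theta=1$ that the rates are non-increasing along the window. General rates at $\theta=1$ are discussed in \cite{BL} and, to our knowledge, their hydrodynamic limit is obtained in the preprint \cite{LMS}.

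For $\theta<1$ the available results rest on duality. The case $\theta=0$ was treated by Erignoux, Landim and Xu \cite{ELX} and by Erignoux \cite{E}, for rates which close the equations for the first two moments, and for rates which depend weakly on the configuration, so that a dual branching process dies out. The case of a strong dependence is left open in \cite{E}. For $0<\theta<1$, the article \cite{EGN2} treats $K=2$ and product initial measures under a similar subcriticality condition, and leaves its removal as an open problem.

In this article we answer both questions, for arbitrary $K$. We obtain the equation $\partial_t\rho=\partial_u^2\rho$ with the following conditions at the left end, where $D^-(r)$ is the mean flux injected by the reservoir at density $r$:
\[
\begin{array}{ll}
\theta>1:&\partial_u\rho_t(0)=0,\\
\theta=1:&\partial_u\rho_t(0)=-D^-(\rho_t(0)),\\
0<\theta<1:\quad&\rho_t(0)=\text{the zero of $D^-$ selected by the initial state},\\
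\theta=0:&\rho_t(0)=\text{a constant depending only on the rates}.
\end{array}
\]
The new results are the last two lines. We include the first two because they follow quickly from the same estimates. If $D^-$ has two attracting zeros, the boundary is bistable for every $\theta\in(0,1)$, and the usual formulation of the hydrodynamic limit is false. At $\theta=0$ bistability never occurs for irreducible rates.

This last fact is the main difficulty. The bulk gives the boundary a memory which decays like $t^{-1/2}$. For chains with complete connections this is a borderline rate, at which uniqueness was proved in \cite{BCJO} under a bound on the constant. From \cite{JOP,BCJO} we borrow the idea of coupling along blocks of growing length and restarting after each failure. To dispense with any smallness we use the conservation law. We show that a particle at distance $x$ changes the law of what the boundary sees by only $O(1/x)$, and that a nearest-neighbour exchange changes it by $O(1/x^2)$. Hence two profiles with the same asymptotic density are almost indistinguishable on each large scale.

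Some questions remain open. For $0<\theta<1$ we do not treat initial states which select no attracting zero, for instance those sitting at a repelling zero. We do not determine which zero the stationary state chooses when there are several. For $\theta=0$ we assume irreducibility, and we do not consider $\theta<0$.

Section \ref{sec:model} contains the model and the statements. In Section \ref{sec:hyd} we prove the hydrodynamic limit, admitting the uniqueness theorem on the half-line, which is proved in Section \ref{sec:half}. Section \ref{sec:hs} deals with the hydrostatic limit. Appendix \ref{app} contains the collision estimate behind the bound $O(1/x)$.

\section{Model and results}\label{sec:model}

\subsection{The microscopic model}
Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. We write $\eta^{x,y}$ for $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^x$ for $\eta$ flipped at $x$. Fix $K\ge1$, $\theta\ge0$ and arbitrary functions $c^\pm_x:\{0,1\}^K\to[0,\infty)$, $1\le x\le K$. The process $(\eta_t)$ has generator $\mc L_N=\mc L_{N,0}+N^{-\theta}(\mc L_{N,-}+\mc L_{N,+})$, where
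\begin{align*}
\mc L_{N,0}f(\eta)&=\sum_{x=1}^{N-2}\big(f(\eta^{x,x+1})-f(\eta)\big),\\
\mc L_{N,-}f(\eta)&=\sum_{x=1}^Kc^-_x\big(\eta(1),\dots,\eta(K)\big)\big(f(\eta^x)-f(\eta)\big),\\
\mc L_{N,+}f(\eta)&=\sum_{x=1}^Kc^+_x\big(\eta(N-1),\dots,\eta(N-K)\big)\big(f(\eta^{N-x})-f(\eta)\big).
\end{align*}
The model of \cite{EGN1} corresponds to
\begin{equation}\label{EGN}
c^-_x(\xi)=\alpha_x(1-\xi(x))\prod_{y<x}\xi(y)+\gamma_x\,\xi(x)\prod_{y<x}(1-\xi(y)),
\end{equation}
and to the same formula for $c^+$ with parameters $(\beta,\delta)$.

Set $h^\pm(\xi)=\sum_xc_x^\pm(\xi)(1-2\xi(x))$, and let $D^\pm(r)$ be the mean of $h^\pm$ under the Bernoulli product measure of density $r$. These are polynomials with $D^\pm(0)\ge0\ge D^\pm(1)$. We extend them by constants outside $[0,1]$.

A family $c=(c_x)$ is \emph{irreducible} if the chain on $\{0,1\}^K$ which flips $x$ at rate $c_x$ and exchanges neighbours at rate one is irreducible. For \eqref{EGN} this means exactly that $\alpha_1,\gamma_1>0$. The \emph{half-line process} with rates $c$ is the Feller process on $\{0,1\}^{\NN}$, $\NN=\{1,2,\dots\}$, with these flips and with exchanges at rate one on all bonds.

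\subsection{Hydrodynamic equations and boundary densities}
Let $f_0:[0,1]\to[0,1]$ be measurable, and let $\Gamma_t(u,v)$ be the Neumann heat kernel on $[0,1]$. For $\theta\ge1$ the hydrodynamic equation is understood in the mild form
\begin{equation}\label{mild}
\rho_t(u)=\int_0^1\Gamma_t(u,v)f_0(v)\,dv+\one_{\theta=1}\int_0^t\Big\{\Gamma_{t-s}(u,0)D^-(\rho_s(0))+\Gamma_{t-s}(u,1)D^+(\rho_s(1))\Big\}ds.
\end{equation}
Since $D^\pm$ are bounded and Lipschitz and $\Gamma_t\le C(1+t^{-1/2})$, Picard iteration gives a unique solution which is bounded on bounded time intervals. For $\theta<1$ the equation is
\begin{equation}\label{dir}
\partial_t\rho=\partial_u^2\rho,\qquad\rho_t(0)=r^-,\qquad\rho_t(1)=r^+,\qquad\rho_0=f_0 .
\end{equation}
The values $r^\pm$ for $\theta=0$ are provided by our first result.

\begin{thm}[Uniqueness on the half-line]\label{thm:half}
If $c$ is irreducible, the half-line process has exactly one stationary measure $\nu$. We write $\rho^*(c)=\nu(\eta(K)=1)\in(0,1)$.
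\end{thm}

For $0<\theta<1$ we need a definition. A zero $r\in[0,1]$ of $D^\pm$ is \emph{attracting} if $(r-s)D^\pm(s)>0$ for all $s\ne r$ in some interval which contains $r$ and is open relative to $[0,1]$. The largest such interval is the \emph{basin} of $r$.

\begin{definition}\label{def:sel}
A sequence of probability measures $\mu_N$ on $\Omega_N$ \emph{selects} the attracting zero $r$ of $D^-$ if there is a compact interval $J$ in the basin of $r$ such that, for all $0\le a<b$, the average of $\eta$ over the sites of $(aN^\theta,bN^\theta]$ lies in $J$ with $\mu_N$-probability tending to one. The definition for $D^+$ is symmetric.
\end{definition}

If $D^-$ has only one zero in $[0,1]$, its basin is $[0,1]$, and every sequence selects it. A product measure whose profile $f_0$ is continuous at $0$ selects the zero whose basin contains $f_0(0)$, if there is one.

\subsection{Hydrodynamic limit}
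Let $\pi^N(\eta)=(N-1)^{-1}\sum_x\eta(x)\delta_{x/N}$. A sequence $\mu_N$ is \emph{associated} with $f_0$ if $\langle\pi^N,G\rangle\to\int_0^1Gf_0\,du$ in $\mu_N$-probability for every continuous $G$.

\begin{thm}\label{thm:main}
Let $\eta_0$ have law $\mu_N$, where $\mu_N$ is associated with $f_0$. For every $t>0$, the law of $\eta_{tN^2}$ is associated with $\rho_t$, where $\rho$ is as follows.
\begin{enumerate}
\item[(i)] If $\theta\ge1$, then $\rho$ is the solution of \eqref{mild}.
\item[(ii)] If $0<\theta<1$ and $\mu_N$ selects the attracting zeros $r^\pm$ of $D^\pm$, then $\rho$ is the solution of \eqref{dir}. No condition on $\mu_N$ is needed at an end where $D^\pm$ has a single zero in $[0,1]$.
\item[(iii)] If $\theta=0$ and $c^\pm$ are irreducible, then $\rho$ is the solution of \eqref{dir} with $r^\pm=\rho^*(c^\pm)$.
\end{enumerate}
\end{thm}

For $K=2$ and $\alpha_1,\gamma_1>0$, the polynomial $D^-$ has degree at most two and $D^-(0)>0>D^-(1)$, so it has a single zero in $[0,1]$. Thus (ii) removes the subcriticality assumption of \cite{EGN2}. For larger windows the selection condition cannot be omitted.

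\begin{cor}\label{cor}
Let $0<\theta<1$. Suppose that $D^-$ has at least two attracting zeros and $D^+$ has at least one. Then for every $f_0$ there are two sequences of measures associated with $f_0$ which have different hydrodynamic limits.
\end{cor}

\begin{proof}
Take a sequence associated with $f_0$. Replace the first and the last $\lfloor N^{(1+\theta)/2}\rfloor$ coordinates by independent Bernoulli variables with parameters $r^-$ and $r^+$. The new sequence is associated with $f_0$ and selects $r^\pm$. Now apply (ii) with two choices of $r^-$.
\end{proof}

\begin{rem}
In \eqref{EGN} take $K=3$ and $\alpha=\gamma=\lambda(\frac3{16},0,1)$, with $\lambda>0$. Then
\[
D^-(r)=\lambda(1-2r)(r-\tfrac14)(r-\tfrac34).
\]
For $0<\theta<1$, both $\frac14$ and $\frac34$ occur as boundary values. For $\theta=0$, uniqueness and particle--hole symmetry show that the boundary value is the repelling zero $\frac12$, however small $\lambda$ is.
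\end{rem}

\begin{rem}
Some hypothesis is needed in (iii). If $\alpha_1=\gamma_1=\beta_1=\delta_1=0$ in \eqref{EGN}, the empty and the full configuration are both absorbing.
\end{rem}

\subsection{Hydrostatic limit}

\begin{thm}\label{thm:hs}
Suppose that $\theta=0$, $c^\pm$ are irreducible and $r^\pm=\rho^*(c^\pm)$, or that $0<\theta<1$ and $D^\pm$ has a single zero $r^\pm$ in $[0,1]$. Then any sequence of stationary measures of $\mc L_N$ is associated with the profile $(1-u)r^-+ur^+$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:hyd}

\subsection{Heuristic argument}
When $\theta>0$, the stirring mixes the window between two boundary events. The reservoir therefore injects a flux $N^{-\theta}D^-(r)$, where $r$ is the local density. If $\theta<1$, this drives a layer of width $N^\theta$ to a zero of $D^-$ in a time of order $N^{2\theta}$, and we must show that the layer stays there up to time $N^2$. When $\theta=0$ there is no such separation of scales. The time-averaged law near the boundary is then approximately stationary for the half-line process, and Theorem \ref{thm:half} identifies it.

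\subsection{Preliminary estimates}
All random walks jump at rate one to each neighbour. The kernel $p_t$ of the walk on $\mathbb Z$ satisfies the classical bounds
\begin{equation}\label{hk}
|\nabla^jp_t(x)|\le C_A(1+t)^{-(j+1)/2}e^{-A|x|/\sqrt{1+t}},\qquad j=0,1,2,\quad A>0 .
\end{equation}
Let $p^N_t$ and $P^N_t$ be the kernel and the semigroup of the walk reflected in $\Lambda_N$. By the method of images, for $t=O(N^2)$ and $\eta\in\Omega_N$,
\[
p^N_t\le C(1+t)^{-1/2},\qquad|\nabla p_t^N|\le C(1+t)^{-1},\qquad|\nabla P^N_t\eta|\le C(1+t)^{-1/2}.
\]
The next lemma is a version of \cite[Proposition VIII.1.7]{Lig}.

\begin{lem}\label{lem:nc}
Let $Y$ be obtained from a deterministic set by transpositions, performed either at deterministic times or at the rings of independent Poisson clocks with deterministic time-dependent rates. Then $\PP(S\subset Y)\le\prod_{x\in S}\PP(x\in Y)$ for every finite $S$.
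\end{lem}

\begin{proof}
The inequalities hold initially. They are preserved when $x$ and $y$ are transposed independently with a given probability. Indeed, if $S$ contains exactly one of the two points, both sides are averaged in the same way. If it contains both, the left side is unchanged and the right side does not decrease. Poisson clocks are obtained by a passage to the limit.
\end{proof}

Let $g$ be bounded, let $(\mc F_s)$ be the natural filtration, and put $\xi_s=g(\eta_{s+\tau})-\EE[g(\eta_{s+\tau})\mid\mc F_s]$. For each $s$, the variables $(\xi_{s+j\tau})_{j\ge0}$ are martingale differences. By Burkholder's inequality, for deterministic $w$ and $k\ge2$,
\begin{equation}\label{burk}
\Big\|\int_0^\infty w(s)\xi_s\,ds\Big\|_{L^k}\le C_k\|g\|_\infty\,\tau\sup_{s<\tau}\Big(\sum_{j\ge0}w(s+j\tau)^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:dir}
Let $\mu_N$ be associated with $f_0$. Suppose that for every $t>0$, in probability,
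\begin{equation}\label{avg}
\int_0^t\eta_{sN^2}(K)\,ds\to r^-t,\qquad\int_0^t\eta_{sN^2}(N-K)\,ds\to r^+t .
\end{equation}
Then the law of $\eta_{tN^2}$ is associated with the solution $\rho_t$ of \eqref{dir}.
\end{lem}

\begin{proof}
Fix $j\ge1$, and set $n=N-2K$ and $Y_t=N^{-1}\sum_{K<x<N-K}\sin(\pi j(x-K)/n)\,\eta_{tN^2}(x)$. By Dynkin's formula,
\[
dY_t=-4N^2\sin^2\big(\tfrac{\pi j}{2n}\big)Y_t\,dt+N\sin\big(\tfrac{\pi j}n\big)\big\{\eta_{tN^2}(K)-(-1)^j\eta_{tN^2}(N-K)\big\}dt+dM_t,
\]
where $M$ has quadratic variation $O(1/N)$. Solving this equation and using \eqref{avg}, we get
\begin{equation}\label{sine}
Y_t-e^{-\pi^2j^2t}Y_0\longrightarrow\frac{1-e^{-\pi^2j^2t}}{\pi j}\big(r^--(-1)^jr^+\big)
\end{equation}
in probability. This is the evolution of the $j$-th sine coefficient under \eqref{dir}. The result follows because $0\le\eta\le1$ and the sines span a dense subspace of $L^2$.
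\end{proof}

\subsection{The case $\theta=0$}
We admit Theorem \ref{thm:half}. Let $\delta>0$. There is $S$ such that, for the half-line process and every initial configuration,
\[
\Big|\frac1S\int_0^S\EE[\eta_s(K)]\,ds-\rho^*(c^-)\Big|\le\delta .
\]
Otherwise, by compactness, time-averaged laws would converge along a subsequence to a second stationary measure. During a time $S$, the left windows of the finite process and of the half-line process can be coupled to agree with probability tending to one, uniformly in the initial configuration. Hence, for large $N$, the average of $\eta_s(K)$ over $[jS,(j+1)S]$ has conditional mean given $\mc F_{jS}$ within $2\delta$ of $\rho^*(c^-)$. The law of large numbers for bounded martingale differences gives the first limit in \eqref{avg}. The second is symmetric, and Lemma \ref{lem:dir} proves (iii).

\subsection{Comparison with a differential system for $\theta>0$}
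Set $L=N^{\theta\wedge1}$, $\tau=\sqrt L$, $b_-=1$, $b_+=N-1$ and $u_t=P^N_\tau\eta_t$. Let $v$ solve
\begin{equation}\label{ode}
\partial_tv_t=\Delta v_t+N^{-\theta}\sum_\pm D^\pm(v_t(b_\pm))\one_{\{b_\pm\}},\qquad v_0=u_0,
\end{equation}
where $\Delta$ generates $P^N$. This system is cooperative, so it satisfies the comparison principle. In particular $0\le v\le1$.

\begin{prop}\label{prop:ode}
There is $c>0$ such that, for all $A>0$ and $k\ge2$,
\[
\|u_t(x)-v_t(x)\|_{L^k}\le C_{A,k}N^{-c},
\]
uniformly in $\eta_0\in\Omega_N$, $x\in\Lambda_N$ and $t\le AL^2$.
\end{prop}

\begin{proof}
Let $g$ be a function of the left window, and let $\bar g(r)$ be its Bernoulli mean. We first show that
\begin{equation}\label{repl}
\big|\EE[g(\eta_{s+\tau})\mid\mc F_s]-\bar g(u_s(1))\big|\le C\tau^{-1/2}\log N .
\end{equation}
We may take $s=0$ and $g=\prod_{x\in S}\eta(x)$. We may also ignore the flips, at a cost $O(N^{-\theta}\tau)$. Let $X_i$ be stirring particles started from $S$, and let $g_s=P^N_{\tau-s}\eta_0$. By duality, and by differentiating $\EE\prod_ig_s(X_i(s))$,
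\[
\Big|\EE g(\eta_\tau)-\prod_{x\in S}u_0(x)\Big|\le\int_0^\tau\|\nabla g_s\|_\infty^2\sum_{i<j}\PP\big(|X_i(s)-X_j(s)|=1\big)\,ds.
\]
By Lemma \ref{lem:nc}, each probability is at most $C(1+s)^{-1/2}$. Also $\|\nabla g_s\|_\infty^2\le C(1+\tau-s)^{-1}$ and $|u_0(x)-u_0(1)|\le C\tau^{-1/2}$ for $x\le K$. This proves \eqref{repl}. The same bound holds at the right end.

Apply Dynkin's formula to $s\mapsto P^N_{t-s+\tau}\eta_s(x)$, and replace each site of a window by $b_\pm$ in the kernel. This gives
\[
u_t(x)=P^N_tu_0(x)+N^{-\theta}\sum_\pm\int_0^tp^N_{t-s+\tau}(x,b_\pm)h^\pm(\eta_s)\,ds+O(N^{-\theta}\log N)+M_t .
\]
The martingale has jumps $O(\tau^{-1/2})$. Its predictable quadratic variation is at most $Cp^N_{2\tau}(x,x)+CN^{-\theta}\log N$. So $\|M_t\|_{L^k}\le C_kN^{-c}$, with $c$ independent of $k$.

Up to an error $O(N^{-\theta}\tau)$, each boundary term equals $N^{-\theta}\int_0^tp^N_{t-s}(x,b_\pm)h^\pm(\eta_{s+\tau})\,ds$. By \eqref{burk}, we may replace $h^\pm(\eta_{s+\tau})$ by its conditional mean at a cost $O(N^{-\theta}\tau\sqrt{\log N})$ in $L^k$. By \eqref{repl}, we may then replace it by $D^\pm(u_s(b_\pm))$. Subtract the Duhamel formula for \eqref{ode}. Then $z(t)=\max_x\|u_t(x)-v_t(x)\|_{L^k}$ satisfies
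\[
z(t)\le CN^{-c}+\frac CL\int_0^t(t-s)^{-1/2}z(s)\,ds ,
\]
and the singular Gronwall inequality ends the proof.
\end{proof}

\subsection{The case $\theta\ge1$}
We have
\[
v_{tN^2}(x)=P^N_{tN^2+\tau}\eta_0(x)+N^{1-\theta}\sum_\pm\int_0^tNp^N_{(t-s)N^2}(x,b_\pm)D^\pm(v_{sN^2}(b_\pm))\,ds.
\]
Compare this with \eqref{mild}, using the local limit theorem and the association with $f_0$. The bounded function $z(t)=\limsup_N\max_x\EE|v_{tN^2}(x)-\rho_t(x/N)|$ satisfies $z(t)\le C\int_0^t(t-s)^{-1/2}z(s)\,ds$, so it vanishes. Since $\tau=o(N^2)$, the functions $u_t$ and $\eta_t$ have the same weak limits. Proposition \ref{prop:ode} now gives (i).

\subsection{The case $0<\theta<1$}
Here $L=N^\theta$. Write $r=r^-$. We claim that $u_{tN^2}(1)\to r$ in probability for each $t>0$. By \eqref{repl} and \eqref{burk} with $g=\eta(K)$, the claim and its analogue at the right end imply \eqref{avg}, hence (ii). We prove the upper bound, assuming $r<1$. The lower bound follows by exchanging particles and holes.

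Choose $b>r$ in the basin of $r$ such that $b>\max J$ or $b=1$. Fix $0<\delta<(b-r)/3$, and $\kappa>0$ such that $D^-\le-2\kappa$ on $[r+\delta,b]$. Put
\[
\sigma=\frac{\kappa^2}8,\qquad I=\{1,\dots,\lfloor4L/\kappa\rfloor\},\qquad w(x)=\kappa\,\frac{x-1}L-\frac\sigma2\Big(\frac{x-1}L\Big)^2,\qquad t_0=\frac{\delta L^2}\sigma .
\]
For $z\in[r+2\delta,b]$, $t\le t_0$ and large $N$, the function $z-\sigma t/L^2+w(x)$ is a supersolution of \eqref{ode} on $I$. Indeed, it solves the equation in the interior and exceeds $1$ at the right end of $I$. At $x=1$,
\[
w(2)-w(1)+L^{-1}D^-(z-\sigma t/L^2)\le-\kappa/L\le-\sigma/L^2 .
\]
Now use Proposition \ref{prop:ode} with $k$ large, and a union bound. If $u_s\le z+w$ on $I$, then $u_{s+t_0}\le z-\delta/2+w$ on $I$ with conditional probability at least $1-N^{-3}$.

To start the iteration, note that $v_{sL^2}\le P^N_{sL^2+\tau}\eta_0+C\sqrt s$. By Definition \ref{def:sel} and the local limit theorem, the maximum over $I$ of the first term is at most $\max J+o(1)$ in probability. So for a small fixed $s>0$ we have $u_{sL^2}\le b\le b+w$ on $I$ with probability tending to one. (If $b=1$ this is trivial.)

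We iterate from $z_0=b$ with $z_{j+1}=\max(z_j-\delta/2,r+2\delta)$. There are $O(N^2)$ steps before time $tN^2$, and $z_j=r+2\delta$ after a bounded number of them. Applying Proposition \ref{prop:ode} once more on the last, incomplete step, we get $\PP(u_{tN^2}(1)>r+3\delta)\to0$. This proves the claim. \qed

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

\subsection{Notation and heights}
We shift the sites by $K$, so that the window is $\W=\{1-K,\dots,0\}$ and the rest of the half-line is $\NN$. Let $S_t$ be the semigroup of the process. By irreducibility, every cylinder set is reached at time $1$ with a probability bounded below uniformly in the initial state.

It suffices to show that there is only one extremal stationary measure. Fix such a measure $\nu$, and call $\rho=\nu(\eta(0)=1)\in(0,1)$ its density. The constants $C$ depend only on the rates and on $\rho$.

Let $q_t(x,y)=p_t(x-y)-p_t(x+y)$ be the kernel of the walk on $\NN$ killed at $0$, with semigroup $Q_t$. The density of the killing time from $y$ is $\psi_t(y)=q_t(y,1)$. Put $\phi_r(y)=e^{-y/r}$ for $y\in\NN$ and $\lambda_r=2\cosh(1/r)-2\ge r^{-2}$. The Laplace transform of the killing time gives
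\begin{equation}\label{phi}
Q_s\phi_r=\int_0^\infty e^{-\lambda_ra}\psi_{s+a}\,da .
\end{equation}
The height function of $\eta$ is $H_\eta(x)=\sum_{y=1}^x\eta(y)$.

\begin{lem}\label{lem:H}
{\rm(a)} For every $\eta_0$, $t\ge1$ and $B\ge1$, with probability at least $1-C/B$,
\[
|H_{\eta_t}(x)-H_{\eta_0}(x)|\le B\sqrt t+\sqrt x\qquad\text{for all }x\ge1 .
\]
{\rm(b)} $H_\eta(x)/x\to\rho$ as $x\to\infty$, for $\nu$-almost every $\eta$.
\end{lem}

\begin{proof}
(a) Let labels be stirred on $\{0\}\cup\NN$ by the exchange clocks. A label which does not visit $0$ keeps its occupation value. So the difference is at most $V+2N_x$, where $V$ counts the labels that visit $0$, and $N_x$ counts those that start in $[0,x]$ and end beyond $x$. Both means are at most $C\sqrt t$. Apply Markov's inequality to $V$. By Lemma \ref{lem:nc}, $\EE e^{N_x}\le e^{C\sqrt t}$, and a union bound over $x$ concludes.

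(b) Take the two-sided stationary process, which is ergodic. Apply Dynkin's formula to $\sum_x\eta_{-s}(x)Q_s\phi_r(x)$ and let the initial time tend to $-\infty$. We get
\[
\sum_{x\ge1}\eta_0(x)\phi_r(x)=\int_0^\infty\eta_{-s}(0)\,Q_s\phi_r(1)\,ds+M_r,\qquad\EE M_r^2\le\|\phi_r\|_2^2\le Cr .
\]
Since $\psi_s(1)=q_s(1,1)$ decreases, so does the weight $Q_s\phi_r(1)$, by \eqref{phi}. This weight is bounded by $1$ and has integral $\sum_x\phi_r(x)\sim r$. By Birkhoff's theorem and an integration by parts, the integral divided by $r$ tends to $\rho$ almost surely. Moreover $M_r/r\to0$ almost surely along $r=j^2$, and the left side is monotone in $r$. Thus the bounded sequence $\eta_0(x)$ converges to $\rho$ in the Abel sense. By the Hardy--Littlewood Tauberian theorem, it does so in the Ces\`aro sense.
\end{proof}

For $L\ge1$, let $m_L=1$ on $\W$ and $m_L(x)=x^{-1}e^{-x/L}$ on $\NN$. Define
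\[
\Phi_L(\eta,\zeta)=\sum_xm_L(x)|\eta(x)-\zeta(x)|,\qquad\osc_xf=\sup_\eta|f(\eta^x)-f(\eta)| .
\]
For $\lambda\ge1$, let $\mc F(L,\lambda)$ be the set of continuous $f$ with values in $[0,1]$ such that $\osc_xf\le\lambda m_L(x)$ for all $x$. This set increases with $L$. Up to additive constants, it consists of the $1$-Lipschitz functions for the metric $\min(1,\lambda\Phi_L)$.

\subsection{The influence of the bulk on the boundary}\label{sec:mask}
We construct $\eta_t$ in a way that hides part of the stirring. Let $s_1<s_2<\cdots$ be the rings of the bond $\{0,1\}$, and $s_0=0$. Between two rings the window evolves autonomously. By irreducibility there is $\kappa\in(0,1)$ such that all its transition probabilities over any time $s\ge1$ are at least $\kappa$.

We may therefore sample the window just before $s_j$ as follows. If $s_j-s_{j-1}\ge1$, we declare the ring \emph{active} with probability $\kappa$. At an active ring, site $0$ receives a fresh Bernoulli$(\rho)$ variable and the rest of the window is empty. At any other ring, we use an independent uniform variable to sample the window from the kernel which makes its overall transition law correct. One more uniform variable samples the window at the final time $t$.

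Put labels on $\NN$. At each $s_j$ the label at site $1$ is \emph{read} and disappears, and a new label takes its place. Given $Z_0\subset\NN$, call a label \emph{masked} if it starts in $Z_0$ or is created at an active ring. Let $Z_s$ be the set of positions of the masked labels at time $s$. Each bond of $\NN$ carries two independent rate-one clocks. The \emph{hidden} clock acts only when both endpoints are masked, and the \emph{visible} clock acts only in the other case.

Let $\mc E$ be generated by the times $s_j$, their activity, the uniform variables and the visible clocks. The process $Z$ is $\mc E$-measurable. Let $I_0$ be the set of rings up to time $t$ at which a masked label is read. For $i$ in the disjoint union $I_0\sqcup Z_t$, let $\chi_i$ be the occupation value of the corresponding masked label. Two facts follow from the construction.
\begin{itemize}
\item We have $\eta_t=F(\chi)$, where $F$ depends only on $\mc E$ and on $\eta_0$ outside $Z_0$.
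\item Given $\mc E$ and the hidden clocks, the $\chi_i$ are independent. Each is Bernoulli$(\rho)$, unless its label started at some $x\in Z_0$, in which case it equals $\eta_0(x)$.
\end{itemize}
For $x\in Z_0$ and $j\in I_0$, let $u^x_j$ be the conditional probability given $\mc E$ that the label started at $x$ is read at $s_j$. The following estimate is proved in Appendix \ref{app}.

\begin{lem}\label{lem:coll}
If $L\ge1$ and $t\le L^2$, then $\EE\sum_j(u^x_j)^2\le Cm_L(x)^2$, uniformly in $Z_0\ni x$.
\end{lem}

Below, $\mathbf E$ denotes expectation over i.i.d.\ Bernoulli$(\rho)$ variables $\chi_i$, with $\mc E$ fixed. The variables $\sigma_i=(\chi_i-\rho)/(\rho(1-\rho))$ are then independent and centred.

\begin{prop}\label{prop:inf}
Let $f\in\mc F(L,\lambda)$, $0<t\le L^2$, and let $\ell\ge6$ be an integer.
\begin{enumerate}
\item[(a)] $\osc_xS_tf\le C\lambda m_L(x)$ for all $x$.
\item[(b)] If $\eta=\zeta$ on $(\ell,\infty)$, then $|S_tf(\eta)-S_tf(\zeta)|\le C(1+\lambda\ell/\sqrt t)\,\Phi_\ell(\eta,\zeta)$.
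\item[(c)] If $\eta=\zeta$ on $\W\cup[1,\ell]$, then
\[
|S_tf(\eta)-S_tf(\zeta)|\le C\lambda\sum_{x>\ell}|H_\eta(x)-H_\zeta(x)|\Big(\frac1x+\frac1{\sqrt t}\Big)m_{2L}(x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in\W$ we use $\osc_xS_tf\le1$. For $x\in\NN$ take $Z_0=\{x\}$. For $y\in Z_t$, let $u^x_y$ be the conditional probability that the label from $x$ is at $y$ at time $t$. Changing $\eta_0(x)$ from $0$ to $1$ changes $S_tf(\eta_0)$ by
\[
\EE\sum_{i\in I_0\sqcup Z_t}u^x_i\,\mathbf E\big[\sigma_if(F(\chi))\big].
\]
By orthogonality and Lemma \ref{lem:coll}, the terms in $I_0$ contribute at most $Cm_L(x)$. The term $y\in Z_t$ is at most $u_y^x\osc_yf$ in absolute value, and $\EE u^x_y=q_t(x,y)$. Hence
\[
\osc_xS_tf\le Cm_L(x)+\lambda Q_tm_L(x).
\]
By \eqref{hk}, $q_t(x,y)\le Cy/(1+t)$, so $Q_tm_L\le Ct^{-1/2}$. This gives (b). For $y<x/2$, \eqref{hk} gives $q_t(x,y)\le Cyx^{-2}e^{-x/L}$. Also $\sum_yq_t(x,y)e^{-y/L}\le Ce^{-x/L}$. Splitting the sum at $x/2$, we get $Q_tm_L\le Cm_L$, which gives (a).

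For (c), consider first two configurations which differ by an exchange across $\{x,x+1\}$, with $x>\ell$. Let them use the same clocks, except that a bond joining the two discrepancies has an independent clock for each copy. The discrepancies $X<Y$ then move as independent walks until they meet, at which time the copies coalesce.

Set $U=X+Y-2x-1$ and $V=Y-X$. Let $\tau$ be the first time at which $V=0$, $V\ge x/2$ or $|U|\ge x/2$. Up to $\tau$ we have $X\ge(x-1)/2$, and both $V$ and $U^2-V^2$ are martingales. So $\EE V_\tau=1$ and $\EE U_\tau^2\le\EE V_\tau^2\le x/2+1$, whence $\PP(V_\tau\ne0)\le C/x$. The walks fail to meet by time $t$ with probability at most $Ct^{-1/2}$. If $V_{\tau\wedge t}\neq0$, we apply the Markov property and (a) to both discrepancies. The exchange therefore changes $S_tf$ by at most $C\lambda(x^{-1}+t^{-1/2})m_{2L}(x)$.

Now modify $\eta$ and $\zeta$ beyond $n$ so that they have the same number of particles in $[1,2n]$ and none beyond $2n$. Matching the particles in order, we pass from one to the other with exactly as many exchanges across $\{x,x+1\}$ as the absolute difference of their heights at $x$. This number is at most $x$. Sum the costs and let $n\to\infty$, using the continuity of $S_tf$.
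\end{proof}

The next bound allows an arbitrary change of the configuration far from the boundary. Let $R^L_\eta$ be the law which agrees with $\eta$ on $\W\cup[1,L]$ and is i.i.d.\ Bernoulli$(\rho)$ beyond $L$.

\begin{prop}\label{prop:cont}
Let $L\ge1$ and $M\ge2$ be integers, $T=M^2L^2$ and $g\in\mc F(2L,\lambda)$. For all $\eta$ and $A>0$,
\[
S_Tg(\eta)\le\frac{C\lambda}M+\frac{C(\log M)^2}A+e^{CA}\,\big(R^L_\eta(S_Tg)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Take $Z_0=(L,\infty)$ and $t=T$. Obtain $\tilde\eta$ from $\eta_T$ by giving fresh Bernoulli$(\rho)$ values to the unread labels that started in $Z_0$. Since $\sum_xq_T(x,y)\le Cy/\sqrt T$,
\[
\EE|g(\eta_T)-g(\tilde\eta)|\le C\lambda\sum_{y\ge1}m_{2L}(y)\,y/\sqrt T\le C\lambda/M .
\]
For $j\in I_0$, put $e_j=\eta(x)-\rho$ if the label read at $s_j$ started at $x\in Z_0$, and $e_j=0$ otherwise. Given $\mc E$, the values which produce $\tilde\eta$ have density
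\[
\Xi=\sum_{S\subset I_0}\EE\Big[\prod_{j\in S}e_j\,\Big|\,\mc E\Big]\prod_{j\in S}\sigma_j
\]
with respect to the i.i.d.\ Bernoulli$(\rho)$ law. Let $u_j=\sum_{x>L}u_j^x$. We apply Lemma \ref{lem:nc} conditionally on $\mc E$, viewing each reading as a transposition with a new site. It shows that the coefficient of $S$ is at most $\prod_{j\in S}u_j$ in absolute value. Therefore $\mathbf E\,\Xi^2\le\exp(C\sum_ju_j^2)$. By Minkowski's inequality and Lemma \ref{lem:coll},
\[
\EE\sum_ju_j^2\le C\Big(\sum_{x>L}m_{ML}(x)\Big)^2\le C(\log M)^2 .
\]
Finally, $\EE\,\mathbf E\,g(F(\chi))=R^L_\eta(S_Tg)$. Use Markov's inequality for the event $\{\sum_ju_j^2>A\}$, and the Cauchy--Schwarz inequality together with $g^2\le g$ on its complement.
\end{proof}

\subsection{Loss of memory at a fixed density}
We shall use the following renewal bound twice.

\begin{lem}\label{lem:ladder}
Consider a sequence of trials organized in levels. From the ground level, a trial lasts one unit of time and leads to level $0$ with conditional probability at least $c>0$. From level $k\ge0$, a trial lasts a time $T_k>0$ and leads to level $k+1$ with conditional probability at least $3/4$. Every failure leads to the ground level. If $T_{k+1}\ge4T_k$, then for all large $n$ the expected total duration of the trials before level $n$ is reached is at most $3T_{n-1}$.
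\end{lem}

\begin{proof}
Let $E_k$ be the supremum of this expectation for level $k$, over all past histories ending at the ground level. Then $E_0\le1/c$ and $E_{k+1}\le\frac43(E_k+T_k)$. Hence $E_n\le(4/3)^n/c+2T_{n-1}$.
\end{proof}

\begin{prop}\label{prop:mix}
Let $\nu'$ be an extremal stationary measure with the same density $\rho$ as $\nu$, possibly $\nu$ itself. Then, as the integer $L$ tends to infinity,
\[
\iint\sup_{f\in\mc F(L,1)}|S_{L^2}f(\eta)-S_{L^2}f(\zeta)|\,\nu(d\eta)\,\nu'(d\zeta)\longrightarrow0 .
\]
In particular $\nu=\nu'$.
\end{prop}

\begin{proof}
Fix a small $\eps>0$; the constants $C$ will not depend on it. Set
\[
M=\lceil2\eps^{-3}\rceil,\qquad a=\eps^2/M,\qquad L_k=M^{2k}L_0,\qquad T_k=M^2L_k^2 .
\]
We take the integer $L_0$ large in terms of $\eps$. In particular we require that $k+1\le a\sqrt{L_k}$ for all $k$, and that
\[
G=\{\eta:|H_\eta(x)-\rho x|\le ax/2\ \text{ for all }x\ge L_0\}
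\]
have measure at least $1-\eps$ under $\nu$ and under $\nu'$. This is possible by Lemma \ref{lem:H}(b). Define
\begin{align*}
F_k&=\{\eta:|H_\eta(x)-\rho x|\le ax+(k+1)\sqrt x+\eps^2L_k\ \text{ for all }x\ge L_k\},\\
A_k&=\{(\eta,\zeta)\in F_k\times F_k:\Phi_{L_k}(\eta,\zeta)\le\eps\}.
\end{align*}

\emph{Step 1: the basic bound.} Let $(\eta,\zeta)\in A_k$, $L_k\le L\le L_{k+1}$, $t\le L^2$ and $f\in\mc F(L,\lambda)$. Let $\eta'$ equal $\zeta$ on $\W\cup[1,L_k]$ and $\eta$ beyond. For $x>L_k$ we have $|H_{\eta'}(x)-H_\zeta(x)|\le8ax+4\eps^2L_k$. Apply Proposition \ref{prop:inf}(b) to $(\eta,\eta')$ and (c) to $(\eta',\zeta)$. This gives
\begin{equation}\label{basic}
|S_tf(\eta)-S_tf(\zeta)|\le C\eps\Big(1+\frac{\lambda L_k}{\sqrt t}\Big)+C\lambda a\Big(\log M+\frac L{\sqrt t}\Big)+C\lambda\eps^2\Big(1+\frac{L_k}{\sqrt t}\log\frac{2L}{L_k}\Big).
\end{equation}

\emph{Step 2: from $A_k$ to $A_{k+1}$.} For $L=L_{k+1}$, $t=T_k$ and $\lambda=1/\eps$, the right side of \eqref{basic} is at most $C\eps$. By Kantorovich duality, the two laws at time $T_k$ have a coupling under which $\Phi_{L_{k+1}}\le\eps$ with probability at least $1-C\eps$. It can be chosen measurably in $(\eta,\zeta)$. Next, $\eps^2L_k+\eps^{-1}\sqrt{T_k}\le\eps^2L_{k+1}$. So by Lemma \ref{lem:H}(a) with $B=1/\eps$, each copy is in $F_{k+1}$ with probability at least $1-C\eps$. For small $\eps$, the pair is therefore in $A_{k+1}$ with probability at least $3/4$.

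\emph{Step 3: from $G\times G$ to $A_0$.} Let $n_0=L_0^2$. Fix a pattern $\xi$ on $\W\cup[1,n_0]$ with $|H_\xi(x)-\rho x|\le1$ for $x\le n_0$. Consider the following events for one copy during $[0,1]$:
\begin{itemize}
\item the bond $\{n_0,n_0+1\}$ does not ring;
\item the chain on $\W\cup[1,n_0]$, with that bond removed, ends in $\xi$;
\item for every $x>n_0$, the net flux of the stirring on $(n_0,\infty)$ across $\{x,x+1\}$ is at most $C+\sqrt x$ in absolute value.
\end{itemize}
These events are independent. The second has probability bounded below, by irreducibility. The third has probability at least $1/2$, by the bound on $N_x$ in the proof of Lemma \ref{lem:H}. On their intersection, a copy started in $G$ ends in $F_0$. Also $\sum_{x>n_0}m_{L_0}(x)\le\eps$ for large $L_0$. So two independent copies started in $G\times G$ are in $A_0$ at time $1$ with probability at least some $c(L_0)>0$.

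\emph{Step 4: the coupling.} Start from $\nu\otimes\nu'$, at the ground level. At the ground level, run the copies independently for one unit of time. This counts as a trial if the pair was in $G\times G$, and as waiting otherwise. At level $k$, use the coupling of Step 2, and fill in the path of each copy with its conditional law given the endpoints. A trial succeeds if it ends in the next set $A_k$. Each marginal is then the original stationary process.

Given a large $L$, choose $n$ with $L_n\le L<L_{n+1}$, and let $\tau$ be the time at which level $n$ is reached. If $\tau>L^2/2$, then either the trials or the waiting have taken a time at least $L^2/4$ before $L^2/2$. By stationarity, the expected waiting time before $L^2/2$ is at most $C\eps L^2$. With Lemma \ref{lem:ladder} and $T_{n-1}\le L^2/M^2$, this gives $\PP(\tau>L^2/2)\le C\eps$.

On $\{\tau\le L^2/2\}$, apply \eqref{basic} at time $\tau$ with $k=n$, $\lambda=1$ and $t=L^2-\tau$. Its right side is at most $C\eps$. So the double integral is at most $C\eps$ for all large $L$, which proves the convergence. Every local function belongs, after an affine change, to $\mc F(L,1)$ for all $L$. Hence $\nu=\nu'$.
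\end{proof}

\subsection{Uniqueness of the density}
It remains to prove that every extremal stationary measure has density $\rho$. We show that, from any initial state, the process spends a positive fraction of time with density close to $\rho$ on large scales. Define
\[
g_L(\eta)=\sup_{f\in\mc F(L,1)}|S_{L^2}f(\eta)-\nu(f)| .
\]
By Proposition \ref{prop:mix}, $\nu(g_L)\to0$. By Proposition \ref{prop:inf}(a), $g_L\in\mc F(L,C)$. Fix a small $\eps>0$, and set $M=\lceil\eps^{-3}\rceil$, $T=M^2L^2$ and
\[
\bar g_L(\eta)=\sup\{S_Tg_{2L}(\eta'):\eta'=\eta\text{ on }\W\cup[1,L]\}.
\]

\emph{Step 1: $\limsup_L\nu(\bar g_L)\le C\eps^3$.} Let $\eta$ have law $\nu$ and, given $\eta$, let $\zeta$ have law $R^L_\eta$. By Lemma \ref{lem:H}(b), $\sup_{x>L}x^{-1}\EE|H_\eta(x)-H_\zeta(x)|\to0$. Apply Proposition \ref{prop:inf}(c) to $g_{2L}\in\mc F(ML,C)$, with $\ell=L$ and $M$ fixed. We obtain
\[
\int R^L_\eta(S_Tg_{2L})\,\nu(d\eta)\le\nu(g_{2L})+o(1)\longrightarrow0 .
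\]
The bound of Proposition \ref{prop:cont} depends on $\eta$ only through its restriction to $\W\cup[1,L]$, so it also bounds $\bar g_L(\eta)$. Integrate it, let $L\to\infty$, and then let $A\to\infty$. This proves Step 1.

Now let
\[
G_L=\{\zeta:\bar g_L(\zeta)\le\eps^2,\ |H_\zeta(L)-\rho L|\le\eps L\},\qquad B_L=\{\eta:\Phi_L(\eta,G_L)\le\eps\}.
\]
The set $G_L$ depends only on the sites of $\W\cup[1,L]$. By Step 1 and Lemma \ref{lem:H}(b), there is $L_0$ such that $\nu(G_L^c)\le C\eps$ for all $L\ge L_0$.

\emph{Step 2: from $B_L$ to $B_{2L}$.} Let $L\ge L_0$, $T'=T+4L^2$ and $f=\min(1,\Phi_{2L}(\cdot,G_{2L})/\eps)$. Then $\eps f\in\mc F(2L,1)$ and $\nu(f)\le C\eps$. So $S_{4L^2}f\le C\eps+g_{2L}/\eps$.

Given $\eta\in B_L$, choose $\zeta\in G_L$ with $\Phi_L(\eta,\zeta)\le\eps$. Let $\eta'$ equal $\zeta$ on $\W\cup[1,L]$ and $\eta$ beyond. Then
\[
S_{T'}f(\eta')\le C\eps+\bar g_L(\zeta)/\eps\le C\eps .
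\]
Since $f\in\mc F(\sqrt{T'},1/\eps)$, Proposition \ref{prop:inf}(b) gives
\[
|S_{T'}f(\eta)-S_{T'}f(\eta')|\le C\eps\Big(1+\frac1{\eps M}\Big)\le C\eps .
\]
As $f=1$ outside $B_{2L}$, the process started in $B_L$ is in $B_{2L}$ at time $T'$ with probability at least $3/4$, for small $\eps$.

\emph{Step 3: conclusion.} Put $L_k=2^kL_0$. The set $B_{L_0}$ contains a cylinder, so Lemma \ref{lem:ladder} applies with levels $B_{L_k}$ and $T_k=(M^2+4)L_k^2$. Thus for large $n$, from any initial state, the process hits $B_{L_n}$ before time $6T_{n-1}$ with probability at least $1/2$.

On $B_L$ we have $|H_\eta(L)-\rho L|\le4\eps L$. By Lemma \ref{lem:H}(a), at each time between $1$ and $c\eps^2L_n^2$ after the hitting time, the process lies in
\[
C_n=\{\eta:|H_\eta(L_n)-\rho L_n|\le5\eps L_n\}
\]
with conditional probability at least $1/2$. So the expected fraction of the time interval $[0,7T_{n-1}]$ spent in $C_n$ is at least some $c(\eps)>0$, independent of $n$.

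Consequently, every stationary measure $\nu'$ satisfies $\nu'(C_n)\ge c(\eps)$ for all large $n$. If $\nu'$ is extremal with density $\rho'$, Lemma \ref{lem:H}(b) applied to $\nu'$ forces $|\rho'-\rho|\le5\eps$. Since $\eps$ is arbitrary, $\rho'=\rho$, and Proposition \ref{prop:mix} gives $\nu'=\nu$. \qed

\section{Hydrostatic limit}\label{sec:hs}

We prove Theorem \ref{thm:hs}. Under its assumptions, the proof of \eqref{avg} in Section \ref{sec:hyd} uses nothing about the initial measures. So \eqref{sine} holds for the stationary process. There $Y_t$ has the same law as $Y_0$, and $|Y_0|\le1$. Letting $N\to\infty$ and then $t\to\infty$, we find that $Y_0\to(r^--(-1)^jr^+)/(\pi j)$ in probability. This is the $j$-th sine coefficient of $(1-u)r^-+ur^+$. \qed

\appendix
\section{The collision estimate}\label{app}

We prove Lemma \ref{lem:coll}. Given $\mc E$, use two independent copies of the hidden clocks, and let $X,X'$ be the two resulting positions of the label started at $x$. A label which is read jumps to $0$, and the pair is then killed. All the events below include the requirement that the pair is alive.

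Let $a_s$ be the time elapsed since the last ring of $\{0,1\}$. The process $(a,Z,X,X')$ is Markov, and each of $X,X'$ is a simple random walk until the killing. Off the diagonal they jump independently. On the diagonal they jump together towards an unmasked neighbour or towards $0$, and independently towards a masked neighbour. We call a jump of the last kind a \emph{separation}.

The sum $\sum_j(u_j^x)^2$ is the conditional probability that both copies are read at the same ring. Its expectation is therefore $\EE\int_0^t\one\{X_s=X_s'=1\}\,ds$. We claim that from any state with $X_0=y$, $X_0'=y'$ and $z=y\wedge y'$,
\begin{equation}\label{claim}
\EE\int_0^\infty\one\{X_s=X'_s=1\}\,ds\le Cz^{-2}.
\end{equation}
The lemma follows from the strong Markov property at the first time when $X\wedge X'=\lceil x/2\rceil$. Indeed, this time is at most $L^2$ with probability at most $Ce^{-2x/L}$.

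\emph{Step 1: the pair spends little time on the diagonal.} We show that for large $r$ and any initial state,
\begin{equation}\label{delay}
\frac1{r^2}\int_{r^2}^{2r^2}\PP(X_s=X'_s\le r)\,ds\le Cr^{-1/4}\phi_r(y)\phi_r(y').
\end{equation}
The exponential moments of the walk bound the left side by $Ce^{-4y/r}$ and by $Ce^{-4y'/r}$. Taking a geometric mean, we see that it suffices to bound it by $Cr^{-1/2}$.

Let $R=\lceil r^{1/8}\rceil$, let $B\subset[1,2r]$ be an interval of $R$ sites, and let $t\ge r^2$. With $f_s=Q_{t-s}\one_B$, Dynkin's formula gives
\[
|Z_t\cap B|\ge\kappa\int_0^t\one\{a_s\ge1\}f_s(1)\,ds+M_t .
\]
The martingale has jumps bounded by $1$, and predictable quadratic variation at most $\|\one_B\|_2^2=R$. We have $0\le f_s(1)\le1$. The integral $\int_0^tf_s(1)\,ds$ is the sum over $B$ of the probabilities of hitting $0$ by time $t$, so it lies in $[cR,R]$. For $s\ge1$, the indicator has mean $e^{-1}$ and depends only on the rings in $(s-1,s]$. Apply Bernstein's inequality to $M_t$, and to the contributions of the even and of the odd unit intervals. We get $\PP(Z_t\cap B=\emptyset)\le Ce^{-cR}$. So the states with no masked site in $(X_s,X_s+R]$ contribute at most $Cre^{-cR}$ to the left side of \eqref{delay}.

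Suppose next that $X=X'$ and that the nearest masked site on the right is at distance $d\le R$. Until a separation or the killing, and while $d\ge2$, this distance decreases by one at rate $2$ and increases by one at rate at most $2$. When $d=1$, separations occur at rate at least $2$. So with probability at least $c>0$, a separation or the killing occurs within a time $R^2+1$. The expected time spent in such states before $2r^2$ is therefore at most $CR^2(1+\EE\mc N)$, where $\mc N$ is the number of separations up to time $3r^2$.

The process $|X-X'|$, stopped at the killing, is a martingale plus the number of separations. Each walk moves by $O(r)$ in mean, so $\EE\mc N\le Cr$. These states thus contribute at most $CR^2/r\le Cr^{-1/2}$, and \eqref{delay} is proved.

\emph{Step 2: a test function.} Let $g_s=Q_s\phi_r$, with $g_s(0)=0$, and put
\[
\Theta_r(x,x')=\int_0^\infty g_s(x)g_s(x')\,ds,\qquad\Sigma_r(x)=\sum_{e=\pm1}\int_0^\infty\big(g_s(x+e)-g_s(x)\big)^2ds .
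\]
For two independent killed walks, the generator applied to $\Theta_r$ equals $-\phi_r(x)\phi_r(x')$. The joint jumps add a term which is at most $\one\{x=x'\}\Sigma_r(x)$. By \eqref{hk},
\[
\psi_t(x)\le C(t+x^2)^{-1},\qquad|\psi_t(x\pm1)-\psi_t(x)|\le C(t+x^2)^{-3/2}.
\]
So \eqref{phi} and Minkowski's inequality give $\Theta_r(x,x)^{1/2}\le Cr^2/x$ and
\[
\Sigma_r(x)^{1/2}\le C\int_0^\infty\frac{e^{-a/r^2}}{a+x^2}\,da\le C\min\Big(\frac{r^2}{x^2},\log2r\Big).
\]
By the Cauchy--Schwarz inequality, $\Theta_r(y,y')\le Cr^4/z^2$.

\emph{Step 3: closing the estimate.} Fix $T<\infty$ and set
\[
I(r)=\EE\int_0^T\phi_r(X_s)\phi_r(X'_s)\,ds,\qquad J(r)=\EE\int_0^T\one\{X_s=X'_s\le r\}\,ds .
\]
The times $s\le2r^2$ contribute at most $Cr^2e^{-2z/r}$ to $J(r)$. For later times, we use the Markov property with a delay averaged over $[r^2,2r^2]$, and then \eqref{delay}. This yields
\begin{equation}\label{J}
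J(r)\le Cr^2e^{-2z/r}+Cr^{-1/4}I(r).
\end{equation}
Let $r_0$ be a large power of two, and let $r,r'$ range over the powers of two which are at least $r_0$. Apply Dynkin's formula to $\Theta_r\ge0$. We use $\Sigma_r(x)\le C(r/r_0)^4(\log r_0)^2$ for $x\le r_0$, and $\Sigma_r(x)\le C(r/r')^4$ for $r'/2<x\le r'$. We obtain
\[
\frac{I(r)}{r^4}\le\frac C{z^2}+C(\log r_0)^2\sum_{r'}\frac{J(r')}{r'^4}.
\]
The quantity $n=\sup_rI(r)/r^4$ is finite, since it is at most $T$. Insert \eqref{J}, and use $\sum_{r'}r'^{-2}e^{-2z/r'}\le Cz^{-2}$. This gives
\[
n\le C(\log r_0)^2z^{-2}+C(\log r_0)^2r_0^{-1/4}\,n .
\]
Fix $r_0$ so that the last coefficient is at most $1/2$. Then $n\le Cz^{-2}$, uniformly in $T$. Since $J(1)\le CI(r_0)$, this proves \eqref{claim}. \qed

\end{document}
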